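\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\wh}{\widehat}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gan}[1]{G_{\mathrm{an},#1}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{$A$-analyticity of separatrices in arbitrary dimension and rank}
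\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a foliation of any rank on a variety over a number field, closed under $p$-th powers for almost all primes $p$. We show that every formal separatrix of $\sF$, smooth or not, is defined by $A$-analytic equations, with a $p$-adic loss of order $(\log p)/p^2$. No assumption is made on the singularities. In rank one, we also linearize log canonical singularities by an $A$-analytic change of coordinates. As an application, Bost's algebraicity criterion extends to all separatrices.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a quasi-projective variety over a number field $K$, and let $\sF$ be a foliation of rank $d\ge 1$ on $X$.

Ekedahl, Shepherd-Barron and Taylor conjectured that the leaves of $\sF$ are algebraic as soon as $\sF$ is closed under $p$-th powers for almost all primes $p$ (\cite[Conjecture F]{esbt}). This contains the Grothendieck--Katz conjecture, and it is open even for surfaces. We refer to \cite{andre}, \cite{bost}, \cite{liu1} and \cite{liu2} for known cases.

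Several of these cases rest on a criterion of Bost, recalled as Theorem \ref{thm:bost} below: a smooth formal germ is algebraic if it is $A$-analytic and satisfies a Liouville condition at one complex place. Here $A$-analyticity means that the germ converges at every place, and that its $\fp$-adic sizes $S_\fp\le 1$ satisfy $\sum_\fp\log(1/S_\fp)<+\infty$.

Suppose that $\sF$ is closed under $p$-th powers for almost all $p$. Bost proved that the formal leaf through a regular point is $A$-analytic (\cite[Proposition 3.9]{bost}). Singular points were first treated by Druel, when $X$ is a smooth surface. He showed that the two separatrices of a non-degenerate reduced singularity are $A$-analytic, with $\log(1/S_\fp)=O((\log p)^2/p^2)$ (\cite[Theorem 1.1]{druel}). Using Seidenberg's reduction of singularities, he then obtained the $A$-analyticity of all smooth invariant formal curves on such a surface (\cite[Corollary 4.2]{druel}).

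We remove the restrictions on the dimension, on the rank, and on the singularities of $X$, of $\sF$ and of the separatrix. Let $Z$ be the locus where $X$ or $\sF$ is singular. A \emph{formal separatrix} through $P\in X(K)$ is an integral $\sF$-invariant formal subscheme of $\wh X_P$ which has dimension $d$ and is not contained in $Z$.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-projective variety over a number field $K$, and let $\sF$ be a foliation on $X$ which is closed under $p$-th powers for almost all primes $p$. Let $\wh V$ be a formal separatrix through a point $P\in X(K)$. Embed an affine neighborhood of $P$ in $\bA^n_K$, with $P$ at the origin. There is a constant $C>0$ with the following properties.
\begin{enumerate}
\item The ideal of $\wh V$ is generated by finitely many power series $\sum_I a_Iz^I\in K[[z_1,\dots,z_n]]$ which converge at every place of $K$ and satisfy, for almost all primes $\fp$ of $K$,
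$$|a_I|_\fp\le |p|_\fp^{-C|I|/p^2}\quad\text{for all } I.$$
\item If $\wh V$ is smooth, then it is $A$-analytic, and for almost all $\fp$,
$$\log\frac1{S_\fp(\wh V)}\le C\,[K_\fp:\bQ_p]\,\frac{\log p}{p^2}.$$
\end{enumerate}
\end{thm}

Even for surfaces, the estimate gains a factor $\log p$ over \cite{druel}. Its order is the best that reduction modulo $p$ can give (Example \ref{ex:sharp}), and neither of the two conditions in the definition of a separatrix, on the dimension and on $Z$, can be dropped (Example \ref{ex:hyp}). By Item (1), the coefficients of degree less than $p^2/C$ are $\fp$-integral for almost all $\fp$; compare the notion of $\omega(p)$-integrality studied at regular points in \cite{lamlitt}. Theorem \ref{thm:general} and Corollary \ref{cor:general} give more general statements. They allow a sparse infinite set of exceptional primes, and show that over $\bC$ all formal separatrices converge.

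At the singular points considered in \cite[Theorem 1.1]{druel}, and at their analogues in higher dimension, the whole foliation can be controlled.

\begin{thm}\label{thm:lin}
Let $X$ be a smooth $n$-dimensional variety over a number field $K$, and let $\sF$ be a foliation of rank one on $X$ which is closed under $p$-th powers for almost all primes $p$. Let $P\in X(K)$ be a log canonical singular point, that is, one at which the linear part of a local generator is not nilpotent. After an extension of $K$ of degree at most two, there are \'etale coordinates $x_1,\dots,x_n$ centered at $P$, integers $\lambda_1,\dots,\lambda_n$, and a formal change of coordinates $\Psi$ tangent to the identity, such that:
\begin{enumerate}
\item $\Psi^*\sF$ is generated by $\sum_i\lambda_ix_i\partial_{x_i}$;
\item $\Psi$ converges at every place, and for almost all $\fp$ it is an automorphism of the open $\fp$-adic ball of radius $|p|_\fp^{6\Lambda/(p(p-1))}$, where $\Lambda$ is the largest of the integers $\pm\lambda_i$.
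\end{enumerate}
\end{thm}

In particular, the stable and unstable manifolds are $A$-analytic, whatever their dimension. On a surface, a reduced singularity has a first integral satisfying the conditions of Theorem \ref{thm:main} (1). Formal linearizability is due to McQuillan (\cite[Proposition II.1.3]{mcquillan}), and holomorphic linearizability then follows from the work of Brjuno \cite{brjuno}; for surfaces see also \cite[Theorem 1.5]{liu1}. What is new is that a single $\Psi$ works at all places, with the bound in Item (2). The quadratic extension is needed for $y\partial_x-x\partial_y$ over $\bQ$; the same proviso applies to \cite[Theorem 1.1 (1)]{druel}.

Theorem \ref{thm:main} yields the following extension of \cite[Corollary 1.2]{druel}.

\begin{cor}\label{cor:alg}
In the setting of Theorem \ref{thm:main}, fix an embedding $K\subset\bC$. Suppose that the complex analytic germ defined by $\wh V$ has a representative $W$ such that $W\setminus Z$ lies in a connected open subset $\Omega$ of a leaf of $\sF_\bC$, and that $\Omega$ has the Liouville property. Then $\wh V$ is algebraic.
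\end{cor}

We do not know how to remove the Liouville hypothesis. Doing so for surfaces would already prove the conjecture of \cite{esbt} for surfaces over number fields.

\subsection{Structure of the paper}
Section 2 fixes the notation and introduces the ring of power series in which the estimates take place. In Section 3 we linearize $p$-closed vector fields by a Newton iteration. The scheme is of the kind used by Brjuno \cite{brjuno}; a Newton iteration, taken from \cite{sibuya}, is also the main tool of \cite{druel}. In Section 4 we treat Laurent series solutions of nonlinear systems with vanishing $p$-curvature. Instead of resolving the singularities of the system, we modify it along the given solution only, and we adapt the argument of Katz's regularity theorem \cite{katz} to show that the resulting singularity is Fuchsian. In Section 5 we restrict a separatrix to a generic line and prove the results above.

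\section{Notation, conventions and preliminary facts}

\subsection{Global conventions}
Varieties are integral, and $k$ denotes a field of characteristic zero. A \emph{finitely generated ring} is a finitely generated $\bZ$-algebra. We fix a set $\Sigma$ of prime numbers of Dirichlet density one, and we put
$$\varepsilon_p:=p^{-2}\ \text{ if } p\in\Sigma,\qquad \varepsilon_p:=p^{-1}\ \text{ if } p\notin\Sigma.$$
For the results of the introduction, $\Sigma$ is the set of all primes.

A \emph{place} of $k$ is an absolute value which is either induced by an embedding $k\subset\bC$, or is ultrametric with $|p|=1/p$ for some prime $p$. In the second case we call it \emph{$p$-adic}. At any place, a positive integer $\mu$ satisfies $1/\mu\le|\mu|\le\mu$. For a prime $\fp$ of a number field $K$, we write $|\cdot|_\fp$ for the $[K_\fp:\bQ_p]$-th power of the corresponding place.

\begin{fact}[Hochschild, Jacobson]\label{fact:hj}
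Let $D,D'$ be derivations of a commutative ring of characteristic $p$, and let $f$ be an element of that ring. Then $D^p$ is a derivation,
$$(fD)^p=f^pD^p+(fD)^{p-1}(f)\,D,$$
and $(D+D')^p-D^p-D'^p$ is a sum of iterated brackets of $D$ and $D'$.
\end{fact}

\begin{lemma}\label{lem:kronecker}
Let $A\subset k$ be a finitely generated ring, and let $c\in A$.
\begin{enumerate}
\item If $c$ is nilpotent modulo $pA$ for infinitely many primes $p$, then $c=0$.
\item If $c^p-c\in pA$ for all $p\in\Sigma$, then $c\in\bQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homomorphism from a finitely generated ring to $\overline\bQ$ takes values in $R[1/N]$, where $R$ is the ring of integers of a Galois number field and $N\ge1$. If $c\neq0$, there is such a homomorphism on $A[1/c]$. So only finitely many primes are invertible in $A[1/c]$, which gives (1).

In (2), the image of $c$ under any homomorphism $A\to\overline\bQ$ is fixed by the Frobenius elements at almost all $p\in\Sigma$. It is therefore rational, by Chebotarev's theorem. If $c$ were transcendental, these images would cover all but finitely many algebraic numbers. So $c$ is algebraic and conjugate to a rational number.
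\end{proof}

\subsection{Foliations}
Let $X$ be a variety over a field $K$ of characteristic zero. A \emph{foliation} is a saturated coherent subsheaf $\sF\subseteq T_X:=\mathrm{Der}_K(\sO_X)$ which is closed under the Lie bracket. Its \emph{singular locus} $Z$ is the complement of the open set where $X$ is smooth and $\sF$ is a subbundle.

We say that $\sF$ is \emph{closed under $p$-th powers for $p\in\Sigma$} if the following holds on every affine open set $U$. There are a finitely generated ring $B_0$ which generates the $K$-algebra $\sO(U)$, and generators $D_1,\dots,D_s$ of $\sF(U)$ which preserve $B_0$, such that for all $p\in\Sigma$ each $D_i^p$ acts on $B_0/pB_0$ as a $B_0$-linear combination of $D_1,\dots,D_s$. Finitely many elements of $K$ can be adjoined to $B_0$ without affecting this condition. In particular, finitely many primes can be inverted, and the condition is empty at those primes. When $\Sigma$ is the set of all primes, this is thus the usual notion of being closed under $p$-th powers for almost all $p$.

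Let $P\in X(K)$, and let $\wh V\subseteq\wh X_P$ be defined by a prime ideal $\fq$. We call $\wh V$ \emph{invariant} if the local sections of $\sF$ preserve $\fq$. They then induce derivations of the fraction field $E$ of $\wh\sO_{X,P}/\fq$. We say that $\wh V$ is a \emph{formal leaf} if these derivations span an $E$-vector space of dimension $\dim\wh V$. Formal separatrices are formal leaves, since $\sF$ is a subbundle outside $Z$. A formal leaf is allowed to lie in $Z$.

\subsection{$A$-analyticity}
We follow \cite[Section 3.1]{bost} and \cite[Section 3]{bcl}. Given an ultrametric absolute value and a series $f=\sum a_Ix^I$, put $\|f\|_r:=\sup_I|a_I|r^{|I|}$. For a tuple of series, take the maximum. Let $\Gan r$ be the group of formal automorphisms $f$ of $(\bA^n,0)$ such that $\|f\|_r\le r$ and the linear part of $f$ is invertible over the valuation ring. These are the automorphisms of the open ball of radius $r$ fixing $0$, and $\Gan r\subseteq\Gan{r'}$ for $r'\le r$.

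Let $K$ be a number field, and let $\wh V$ be a smooth formal germ in $(\bA^n_K,0)$. Its \emph{size} $S_\fp(\wh V)$ is the supremum of the $r\in(0,1]$ such that some element of $\Gan r$ over $K_\fp$ maps $\wh V$ onto a coordinate subspace; it is $0$ if there is no such $r$. For a germ in a variety $X$, one uses an integral model of $X$ and a local embedding. Different choices give the same size for almost all $\fp$. The germ is \emph{$A$-analytic} if it is analytic at every place and $\sum_\fp\log(1/S_\fp(\wh V))<+\infty$.

A connected complex manifold has the \emph{Liouville property} if every plurisubharmonic function on it which is bounded above is constant. This property holds for $\bC^*$, is stable under products, and is not affected by adding or removing a nowhere dense closed analytic subset (see \cite[Section 2.1.2]{bost}). A formal germ is \emph{algebraic} if it has the same dimension as its Zariski closure.

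\begin{thm}[{\cite[Theorem 3.4]{bost}}]\label{thm:bost}
Let $X$ be a quasi-projective variety over a number field $K$, and let $\wh V$ be a smooth $A$-analytic germ through $P\in X(K)$. Suppose that, for some embedding $K\subset\bC$, there is a holomorphic map $\mathscr M\to X(\bC)$ from a manifold with the Liouville property which maps the germ of $\mathscr M$ at some point biholomorphically onto the analytic germ defined by $\wh V$. Then $\wh V$ is algebraic.
\end{thm}

\subsection{$\Sigma$-analytic power series}
Let $x=(x_1,\dots,x_n)$. We call $f=\sum a_Ix^I\in k[[x]]$ \emph{$\Sigma$-analytic} if it converges at every place of $k$, and if there are a finitely generated ring $A\subset k$ and a constant $C>0$ such that
\begin{equation}\label{eq:bound}
|a_I|\le p^{C\varepsilon_p|I|}\quad\text{for all } I
\end{equation}
for every prime $p$ and every $p$-adic place with $|A|\le1$. For a number field, this amounts to asking \eqref{eq:bound} at almost all finite places. These series form a ring $k\{x\}_\Sigma$. It is stable under taking subseries, under differentiation, and under division by a variable when this is possible in $k[[x]]$.

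Suppose that $f(0)=0$ and that $A$ contains the linear coefficients of $f$. Then \eqref{eq:bound} implies
\begin{equation}\label{eq:ball}
\|f\|_r\le r\quad\text{for } r=p^{-2C\varepsilon_p}.
\end{equation}
Conversely, \eqref{eq:ball} implies \eqref{eq:bound} with $2C$ in place of $C$. Now $\|F\circ f\|_r\le\|F\|_r$ whenever $\|f\|_r\le r$, and $\Gan r$ is a group. Together with the classical results at each single place, this shows that $\Sigma$-analytic series are stable under substitution and under inversion of units, and that they satisfy the inverse and implicit function theorems.

Let $k\langle x\rangle\subset k[[x]]$ be the ring of series that are algebraic over $k(x)$. It is also stable under differentiation, division by a variable, substitution and inversion of units, and it satisfies the implicit function theorem. An algebraic series has its coefficients in a finitely generated ring (Eisenstein's theorem) and converges at every place. Hence $k\langle x\rangle\subseteq k\{x\}_\Sigma$.

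\begin{lemma}\label{lem:size}
Let $K$ be a number field, and let $\wh V$ be a smooth formal germ in $(\bA^n_K,0)$ whose ideal is generated by $\Sigma$-analytic series. Then $\wh V$ is analytic at every place, and there is $C>0$ such that $\log(1/S_\fp(\wh V))\le C[K_\fp:\bQ_p]\,\varepsilon_p\log p$ for almost all $\fp$.
\end{lemma}

\begin{proof}
Choose $n-\dim\wh V$ generators with independent linear parts, and complete them by linear forms to a formal automorphism. It maps $\wh V$ onto a coordinate subspace and converges at every place. At almost all places its linear part is invertible over the valuation ring, and \eqref{eq:ball} applies.
\end{proof}

\begin{lemma}\label{lem:flat}
The ring $k\{x\}_\Sigma$ is local and Noetherian, with completion $k[[x]]$. In particular, $k[[x]]$ is flat over it.
\end{lemma}

\begin{proof}
We first check Weierstrass division. Let $f,g\in k\{x\}_\Sigma$, with $g=x_n^e+g_1$ and $g_1(0,\dots,0,x_n)\in x_n^{e+1}k[[x_n]]$. Let $\tau(F)$ denote the quotient of $F$ by $x_n^e$, the terms of lower degree in $x_n$ being discarded. The formal Weierstrass quotient of $f$ by $g$ is $q=\sum_{l\ge0}(-\tau\circ g_1)^l\tau(f)$, where $g_1$ acts by multiplication. It converges at every place, by the analytic division theorem.

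Consider a place at which $f$ and $g$ satisfy \eqref{eq:bound}. Put $\rho:=p^{-C\varepsilon_p}$, $b:=e+1$ and $a:=be+1$, and use the submultiplicative norm
$$\|F\|:=\sup_I|F_I|\,\rho^{\,a(I_1+\dots+I_{n-1})+bI_n}.$$
Then $\|f\|\le1$. Every monomial of $g_1$ is divisible by $x_n^{e+1}$ or by some $x_i$ with $i<n$, so $\|g_1\|\le\rho^{be}$. Since $\tau$ has norm at most $\rho^{-be}$, we get $\|q\|\le\rho^{-be}$. Thus $|q_I|\le\rho^{-(a+be)|I|}$ for $I\ne0$. After adjoining $q(0)$ to $A$, we see that $q$ is $\Sigma$-analytic, and hence so is $f-qg$.

R\"uckert's induction now applies. After a linear change of coordinates, any non-zero $g$ is a constant multiple of a series of the above form. Then $k\{x\}_\Sigma/(g)$ is finite over $k\{x_1,\dots,x_{n-1}\}_\Sigma$. So $k\{x\}_\Sigma$ is Noetherian. It is local because series with non-zero constant term are invertible in it. Finally, by taking subseries we can write any element of order at least $j$ as a combination of monomials of degree $j$ with coefficients in $k\{x\}_\Sigma$. This identifies the completion.
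\end{proof}

The archimedean part of the next lemma is a classical argument (see \cite{am}).

\begin{lemma}\label{lem:lines}
Let $K$ be a countable field of characteristic zero, let $\xi=(\xi_1,\dots,\xi_d)$ be indeterminates, and let $k$ be an algebraic closure of $K(\xi)$. Let $f=\sum a_Ix^I\in K[[x_1,\dots,x_d]]$. If $f(t\xi)\in k[[t]]$ is $\Sigma$-analytic, then so is $f$.
\end{lemma}

\begin{proof}
Write $f(t\xi)=\sum f_j(\xi)t^j$, with $f_j$ homogeneous of degree $j$. Extend a $p$-adic place of $K$ to $K(\xi)$ by the Gauss norm, and then to $k$. We have $|f_j(\xi)|=\max_{|I|=j}|a_I|$, so $f$ converges at this place.

Let $A\subset k$ be the ring attached to $f(t\xi)$. Each of its generators is a root of a monic polynomial whose coefficients are quotients of elements of $K[\xi]$. Let $A'\subset K$ be generated by the non-zero coefficients of these finitely many elements and by their inverses. Then $|A'|\le1$ implies $|A|\le1$, and \eqref{eq:bound} follows for $f$.

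Now fix an embedding $K\subset\bC$. If $c\in\bC^d$ has algebraically independent coordinates over $K$, then $\xi\mapsto c$ extends to an embedding $k\subset\bC$, so $\sum f_j(c)t^j$ converges. As $K$ is countable, such points form a residual set. By Baire's theorem, one of the closed sets $\{c:|f_j(c)|\le N^j\text{ for all }j\ge1\}$ contains a polydisc, say with center $c_0$ and radius $\delta$. For $|I|=j$, the coefficient of $(x-c_0)^I$ in $f_j$ is $a_I$. Cauchy's inequalities give $|a_I|\le(N/\delta)^j$.
\end{proof}

The last lemma is a form of N\'eron's smoothening along an arc, or of Tougeron's implicit function theorem (see \cite{rond}).

\begin{lemma}\label{lem:arc}
Let $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_c)$, and let $g\in k[[t,x,y]]^c$. Let $\alpha\in tk[[t]]^m$ and $\beta\in tk[[t]]^c$ satisfy $g(t,\alpha,\beta)=0$, and suppose that $\det\partial_yg(t,\alpha,\beta)$ has finite order $e$. Let $\alpha^0$ and $\beta^0$ be the truncations of $\alpha$ and $\beta$ in degrees at most $2e+2$, and put $\zeta:=(\alpha-\alpha^0)/t^{2e+2}\in tk[[t]]^m$. Then there is $v\in tk[[t,z_1,\dots,z_m]]^c$ such that
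$$g\big(t,\alpha^0+t^{2e+2}z,\ \beta^0+t^{e+1}v(t,z)\big)=0\quad\text{and}\quad\beta=\beta^0+t^{e+1}v(t,\zeta).$$
If $g$ is algebraic (resp.\ $\Sigma$-analytic), then so is $v$.
\end{lemma}

\begin{proof}
The matrix $J:=\partial_yg(t,\alpha^0,\beta^0)$ has determinant of order $e$, so $t^eJ^{-1}$ has entries in $k[[t]]$. By Taylor's formula,
$$g(t,\alpha^0+t^{2e+2}z,\beta^0+t^{e+1}v)=t^{e+1}Jv+t^{2e+2}H(t,z,v)$$
with $H\in k[[t,z,v]]^c$. The equation for $v$ is thus $v+t\,(t^eJ^{-1})H(t,z,v)=0$, and the implicit function theorem solves it. The formula for $\beta$ follows from uniqueness of the solution for $z=\zeta$.
\end{proof}

\section{Linearization of $p$-closed vector fields}

We identify a formal vector field $D$ in the variables $x=(x_1,\dots,x_n)$ with the tuple of its components $D(x_i)$. Suppose that they lie in $A[[x]]$ for a subring $A$ of $k$. We say that $D$ is \emph{$p$-closed over $A$} if there is $a\in A[[x]]$ with $D^p(x_i)\equiv aD(x_i)$ modulo $pA[[x]]$ for all $i$. Equivalently, $D^p=aD$ on $(A/pA)[[x]]$. This property is preserved by enlarging $A$, by changes of coordinates over $A$, and, in view of Fact \ref{fact:hj}, by multiplying $D$ by a unit of $A[[x]]$.

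Our goal in this section is the following statement.

\begin{prop}\label{prop:lin}
Let $A\subset k$ be a finitely generated ring, and let $D$ be a vector field with components in $A[[x]]$ which vanishes at $0$. Suppose that $D$ converges at every place, that it is $p$-closed over $A$ for all $p\in\Sigma$, and that its linear part has a non-zero eigenvalue in $k$.
\begin{enumerate}
\item After enlarging $A$, making a linear change of coordinates and multiplying $D$ by a constant, the linear part of $D$ is $L=\sum\lambda_ix_i\partial_{x_i}$, where the $\lambda_i$ are integers and $\lambda_1$ is invertible in $A$.
\item In this situation, there are a $\Sigma$-analytic automorphism $\Psi$ tangent to the identity and a series $u$ with $u(0)=1$ such that $\Psi^*D=uL$.
\item Let $\Lambda$ be the largest of the integers $\pm\lambda_i$. At every $p$-adic place with $|A|\le1$ we have $\Psi\in\Gan r$, where
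$$\log\frac1r=\frac{6\Lambda\log p}{p(p-1)}\ \text{ if }p\in\Sigma,\qquad \log\frac1r=\frac{6\Lambda\log p}{p-1}\ \text{ if }p\notin\Sigma.$$
\end{enumerate}
\end{prop}

Put $\mu_{i,I}:=\sum_j\lambda_jI_j-\lambda_i$. The hypothesis modulo $p$ enters through the next lemma, which saves one factor $p$ in each small divisor.

\begin{lemma}\label{lem:gain}
Let $A\subset k$ be a subring in which $\lambda_1$ is invertible, and let $m\ge1$. Let $D'=L+Q'$ be $p$-closed over $A$, with $\ord Q'>m$. Let $T$ be the part of $Q'$ of degree at most $2m$, with components $T_i=\sum_IT_{i,I}x^I$. Suppose that $T_1$ does not involve $x_1$. Then $T_{i,I}\in pA$ whenever $p$ divides $\mu_{i,I}$.
\end{lemma}

\begin{proof}
We compute modulo $p$ and modulo terms of degree greater than $2m$. The operator $L$ preserves degrees, while $Q'$ raises orders by at least $m$. So in the expansion of $(L+Q')^p(x_i)$, only the words containing $Q'$ at most once contribute. Using $\sum_{l=0}^{p-1}X^lY^{p-1-l}=(X-Y)^{p-1}$ in $\mathbb F_p[X,Y]$, we find
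$$D'^p(x_i)\equiv\lambda_i^px_i+\sum_{l=0}^{p-1}\lambda_i^{p-1-l}L^l(T_i)\equiv\lambda_ix_i+\sum_I\mu_{i,I}^{p-1}T_{i,I}x^I\equiv D'(x_i)-T_i^0,$$
where $T_i^0$ is the sum of the terms of $T_i$ with $p\mid\mu_{i,I}$. Writing $D'^p\equiv(1-b)D'$, we obtain $bD'(x_i)\equiv T_i^0$ for all $i$.

Suppose that $b$ modulo $p$ has order $j<2m$, with initial form $b_j$. Then the part of degree $j+1$ of $T_1^0$ is $\lambda_1x_1b_j\ne0$. This is impossible, since $T_1$ does not involve $x_1$. So $b$ modulo $p$ has order at least $2m$, and $T_i^0\equiv0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
We proceed in four steps.

\step1 Divide $D$ by a non-zero eigenvalue. Working over $\overline k$ and enlarging $A$, put the matrix $M$ of the linear part in Jordan form. For $p\in\Sigma$ we have $M^p\equiv a(0)M$ modulo $p$. Since $1$ is an eigenvalue, $a(0)\equiv1$, and so $M^p\equiv M$. The diagonal entries of $M$ are then rational, by Lemma \ref{lem:kronecker} (2). The entries of $M^p$ just above the diagonal are divisible by $p$, so those of $M$ vanish, by Lemma \ref{lem:kronecker} (1). Hence the linear part is diagonalizable over $k$ with rational eigenvalues, and Item (1) follows.

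\step2 We construct vector fields $D_j=L+Q_j$ with $\ord Q_j>2^j$, starting from $D_0=D$. Each $D_j$ will be defined over a finitely generated ring, and $p$-closed over it for all $p\in\Sigma$.

Put $m:=2^j$ and $Q:=Q_j$. Write the first component of $Q$ as $\lambda_1x_1f+g$, with $g$ independent of $x_1$. Then $\ord f\ge m$. Put
$$D':=(1+f)^{-1}D_j=L+Q',\qquad Q'=(1+f)^{-1}(Q-fL).$$
The part $T$ of $Q'$ of degree at most $2m$ is also that of $Q-fL$. So $T_1$ does not involve $x_1$, and Lemma \ref{lem:gain} applies for all $p\in\Sigma$. By Lemma \ref{lem:kronecker} (1), it follows that $T_{i,I}=0$ whenever $\mu_{i,I}=0$. Define
$$h_i:=\sum_{I:\ \mu_{i,I}\ne0}\frac{T_{i,I}}{\mu_{i,I}}\,x^I .$$
The monomials which occur here have degree between $m+1$ and $2m$, so the divisors are non-zero integers in $[-3\Lambda m,3\Lambda m]$. We have $L(h_i)-\lambda_ih_i=T_i$, and hence
$$D'(x_i-h_i)=\lambda_i(x_i-h_i)+Q'_i-T_i-Q'(h_i).$$
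Let $\psi_j$ be the inverse of $x\mapsto x-h(x)$, and put $D_{j+1}:=\psi_j^*D'$. Then
\begin{equation}\label{eq:newton}
Q_{j+1}=\big(Q'-T-Q'(h)\big)\circ\psi_j
\end{equation}
has order greater than $2m$. The ring of definition only changes by inverting finitely many integers, and $p$-closedness is preserved.

Since $\ord h>2^j$ and $\ord f\ge2^j$, the compositions $\psi_0\circ\dots\circ\psi_j$ converge formally to an automorphism $\Psi$ tangent to the identity, and $\Psi^*D=uL$ with $u(0)=1$.

\step3 We prove Item (3). Extend the given place to $\overline k$, and let $\mathcal O$ be its valuation ring. For $c\ne0$ and a tuple $F$, put $F^{[c]}(x):=c^{-1}F(cx)$. Then $\|F\|_{|c|}\le|c|$ if and only if $F^{[c]}$ has coefficients in $\mathcal O$. The construction of Step 2 commutes with $F\mapsto F^{[c]}$. Moreover, if a vector field $D$ vanishing at $0$ is $p$-closed over $\mathcal O$ and $|c|\le1$, then $D^{[c]}$ is $p$-closed over $\mathcal O$. Indeed, $D^p(x_i)-aD(x_i)=pE_i$ with $E_i\in\mathcal O[[x]]$ and $E_i(0)=0$, and we may rescale this identity.

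Put $l_0:=2$ if $p\in\Sigma$, and $l_0:=1$ otherwise. Let $e_j$ be the number of integers $l\ge l_0$ with $p^l\le3\Lambda2^j$. Define $r_0:=1$ and $r_{j+1}:=r_jp^{-e_j/2^j}$, and choose $c_j\in\overline k$ with $|c_j|=r_j$. We show by induction that $D_j^{[c_j]}$ is defined over $\mathcal O$, and is $p$-closed over $\mathcal O$ if $p\in\Sigma$.

This holds for $j=0$. For the inductive step, rescale so that $c_j=1$. Then $f$, $Q'$ and $T$ are defined over $\mathcal O$. The coefficients of $h$ have absolute value at most $p^{e_j}$; when $p\in\Sigma$, this uses Lemma \ref{lem:gain} over $\mathcal O$. Let $|c|=p^{-e_j/m}$. Since $\ord h>m$, the tuple $h^{[c]}$ is defined over $\mathcal O$. So $\psi_j^{[c]}$ is an automorphism over $\mathcal O$, and $D_{j+1}^{[c]}=(\psi_j^{[c]})^*D'^{[c]}$ has the required properties. Undoing the rescaling, we also get $\psi_j\in\Gan{r_{j+1}}$.

Finally,
$$\sum_{j\ge0}\frac{e_j}{2^j}=\sum_{l\ge l_0}\ \sum_{j:\ 3\Lambda2^j\ge p^l}2^{-j}\le\sum_{l\ge l_0}\frac{6\Lambda}{p^l}=\frac{6\Lambda}{p^{l_0-1}(p-1)}.$$
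Thus $r\le r_j$ for all $j$. Every $\psi_j$ lies in $\Gan r$, and therefore so does $\Psi$.

\step4 It remains to show that $\Psi$ converges at an arbitrary place. For a series $F$ put $|F|_s:=\sum_I|F_I|s^{|I|}$. For a tuple take the maximum, and put $\nu_s(F):=|F|_s/s$. This norm is submultiplicative, and $|F\circ\psi|_{s'}\le|F|_s$ if $|\psi|_{s'}\le s$.

Choose $s_0>0$ with $\nu_{s_0}(Q_0)\le1$. Suppose that $\nu_{s_j}(Q_j)\le1$. With the notation of Step 2, put
$$\delta:=\frac1{48\Lambda^3m^2},\qquad s:=\delta^{1/m}s_j,\qquad s_{j+1}:=\Big(1-\frac1{4m}\Big)s.$$
Since $\ord Q>m$, we have $\nu_s(Q)\le\delta$. We deduce in turn
$$|f|_s\le\Lambda\delta\le\frac12,\qquad \nu_s(Q')\le4\Lambda^2\delta\le\frac1{12},\qquad \nu_s(h)\le3\Lambda m\cdot4\Lambda^2\delta=\frac1{4m}.$$
As $h$ has degree at most $2m$, we have $\nu_s(Q'(h))\le2m\,\nu_s(Q')\nu_s(h)\le1/24$. Hence $\nu_s(Q'-T-Q'(h))\le1/8$.

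The map $\psi_j$ is the formal limit of the iterates of $\psi\mapsto\mathrm{id}+h\circ\psi$, starting from the identity. This iteration preserves the inequality $|\psi|_{s_{j+1}}\le s$, because $s_{j+1}+|h|_s\le s$. So $|\psi_j|_{s_{j+1}}\le s\le s_j$, and \eqref{eq:newton} gives $\nu_{s_{j+1}}(Q_{j+1})\le1/6\le1$.

Since $\log(s_j/s_{j+1})=O((j+1)2^{-j})$, the $s_j$ decrease to a limit $s_\infty>0$, and $|\Psi|_{s_\infty}\le s_0$. Together with Item (3), this shows that $\Psi$ is $\Sigma$-analytic.
\end{proof}

\section{Laurent series solutions of differential equations with vanishing $p$-curvature}

In this section $k$ is algebraically closed, $\partial:=d/dt$ and $\theta:=t\partial$. A subring $B\subset k((t))$ is \emph{admissible} if it is finitely generated, stable under $\partial$, and such that $\partial^pB\subseteq pB$ for all $p\in\Sigma$. The generators of such a ring solve a polynomial differential system, on whose behavior at $t=0$ nothing is assumed.

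\begin{prop}\label{prop:ode}
Every admissible ring is contained in $k\{t\}_\Sigma[1/t]$.
\end{prop}

We need two lemmas.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item An admissible ring stays admissible if one adjoins to it an element of $k$, the variable $t$, or the inverse of one of its non-zero elements.
\item Let $t=s^e$. Let $B\subset k((s))$ be a finitely generated ring, stable under $\partial=d/dt$, with $\partial^pB\subseteq pB$ for all $p\in\Sigma$. Then $B':=B[s,1/s,1/e]$ is admissible with respect to $d/ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $\partial^p$ is a derivation modulo $p$ which kills $k$ and $t$. In (2), the ring $B'$ is stable under $\partial$ and under $d/ds=es^{e-1}\partial$. The derivation $\partial^p$ of $B'/pB'$ kills $B$ and $s^e$, hence also $s$, so it is zero. By Fact \ref{fact:hj}, $(d/ds)^p$ is a multiple of $d/ds$ on $B'/pB'$. It kills $s$, so it is zero too.
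\end{proof}

The following is a weak form of Turrittin's theorem (see \cite[Section 11]{katz}). For a matrix $J$ over $k((t))$ and $G\in\mathrm{GL}_m(k((t)))$, put $J^G:=G^{-1}JG-G^{-1}\theta G$. This is the matrix of the system $\theta Y=JY$ after the substitution $Y=GY'$.

\begin{lemma}\label{lem:turrittin}
Let $J$ be an $m\times m$ matrix over $k((t))$. After replacing $J(t)$ by $eJ(t^e)$ for some $e\ge1$, there are an integer $\kappa\ge0$, a matrix $M$ over $k$, and a matrix $G$ over $k[t]$ with $\det G\ne0$, such that $t^\kappa J^G=M+O(t)$ and $M$ is not nilpotent if $\kappa>0$.
\end{lemma}

\begin{proof}
By the cyclic vector lemma (\cite[Lemme II.1.3]{deligne}), the system is equivalent to a scalar equation $\theta^my=\sum_{i=1}^ma_i\theta^{m-i}y$. Put $\kappa:=\max(0,\max_i(-\ord a_i)/i)$. The ramification $t\mapsto t^e$ multiplies $\kappa$ by $e$, so we may assume that $\kappa$ is an integer. In the unknowns $t^{i\kappa}\theta^iy$, $0\le i<m$, the system reads $t^\kappa\theta Y=(M+O(t))Y$. If $\kappa>0$, the characteristic polynomial of $M$ is $X^m-\sum_i(t^{i\kappa}a_i)(0)X^{m-i}\ne X^m$.

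This gives $G$ over $k((t))$. As $J^G$ depends $t$-adically continuously on $G$, we may truncate $G$ to a Laurent polynomial matrix. Finally, $J^{t^NG}=J^G-N$, so we may multiply $G$ by a power of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ode}]
Let $B$ be admissible. We are free to enlarge $B$ and to replace $t$ by a root of $t$, as in Lemma \ref{lem:adm}. In particular, we assume that $t^{\pm1}\in B$.

\step1 Choose generators of $B$ over $\bZ[t^{\pm1}]$ in $tk[[t]]$. Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a maximal subfamily which is algebraically independent over $k(t)$, and let $\beta_1,\dots,\beta_c$ be the other generators. Each $\beta_j$ is a simple root of $g_j(t,\alpha,y_j)$ for some polynomial $g_j$ over $k$. Apply Lemma \ref{lem:arc} to the $g_j$, and adjoin to $B$ the coefficients of $\alpha^0$. We obtain $\zeta\in tk[[t]]^m$, whose components lie in $B$ and are algebraically independent over $k(t)$, such that
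\begin{equation}\label{eq:chart}
B\subseteq\{F(t,\zeta):F\in k\langle t,z_1,\dots,z_m\rangle[1/t]\}.
\end{equation}
If $m=0$ we are done, so assume that $m\ge1$. Since $B$ is stable under $\theta$, we have
$$\theta\zeta=g(t,\zeta)\quad\text{for some } g\in k\langle t,z\rangle[1/t]^m.$$
Put $J:=\partial_zg(t,\zeta)$. Replacing $t$ by an $e$-th root preserves all these properties and changes $J(t)$ into $eJ(t^e)$. So we may assume that there are $\kappa$, $M$ and $G$ as in Lemma \ref{lem:turrittin}.

\step2 We now make $M$ the linear part of the nonlinear system. Choose $q\ge0$ such that $t^qg$ and $t^qG^{-1}$ have no pole along $t=0$. Choose an integer $N\ge2q+2$ which exceeds every integer eigenvalue of $M$. Let $\zeta^0$ be the truncation of $\zeta$ in degrees less than $2N$, and write
$$\zeta=\zeta^0+t^NG\eta,\qquad\eta\in t^{N-q}k[[t]]^m\subset tk[[t]]^m.$$
Then $\theta\eta=\tilde g(t,\eta)$, where
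$$\tilde g(t,w):=t^{-N}G^{-1}\big(g(t,\zeta^0+t^NGw)-\theta\zeta^0\big)-(N+G^{-1}\theta G)w.$$
Expand $\tilde g$ in powers of $w$.
\begin{itemize}
\item The term of degree $0$ is divisible by $t^{N-2q}$, because $g(t,\zeta^0)-\theta\zeta^0=g(t,\zeta^0)-g(t,\zeta)+\theta(\zeta-\zeta^0)$ is divisible by $t^{2N-q}$.
\item The term of degree $1$ is $(J^G-N)w$ modulo $t^{2N-2q}$.
\item The terms of degree at least $2$ are divisible by $t^{N-2q}$.
\end{itemize}
Thus $\tilde g\equiv(J^G-N)w$ modulo $t^2k[[t,w]]$. Consequently, the vector field
$$D:=t^{\kappa+1}\partial_t+\sum_it^\kappa\tilde g_i\,\partial_{w_i}$$
has components in $k\langle t,w\rangle$ and vanishes at $0$. Its linear part is $Mw\cdot\partial_w$ if $\kappa>0$, and $t\partial_t+(M-N)w\cdot\partial_w$ if $\kappa=0$.

\step3 We show that $D$ is $p$-closed and that $\kappa=0$. Adjoin to $B$ the coefficients of $\zeta^0$ and $G$, and the inverse of $\det G$. Then the components of $\eta$ lie in $B$ and are algebraically independent over $k(t)$. Moreover, $B$ lies in the image of
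$$\mathrm{ev}\colon k\langle t,w\rangle[1/t]\to k((t)),\qquad F\mapsto F(t,\eta).$$
This map is injective. Indeed, a non-zero algebraic $F$ divides the non-zero constant term $F_0\in k[t,w]$ of its minimal equation, and $F_0(t,\eta)\ne0$. Also, $\mathrm{ev}$ intertwines $\delta:=t^{-\kappa-1}D$ with $\partial$.

By Eisenstein's theorem applied to the preimages of generators of $B$, there is a finitely generated ring $A\subset k$ with $\mathrm{ev}^{-1}(B)\subseteq A[[t,w]][1/t]$. In particular, $D$ is defined over $A$. Let $p\in\Sigma$. We have $\delta^p(t)=0$, and $\delta^p(w_i)\in pA[[t,w]][1/t]$ because $\partial^p\eta_i\in pB$. Apply Fact \ref{fact:hj} to $D=t^{\kappa+1}\delta$. Since $D(t^j)=jt^{j+\kappa}$, we get, on the coordinates $t$ and $w_i$,
$$D^p\equiv t^{-\kappa-1}D^{p-1}(t^{\kappa+1})\,D=c_p\,t^{\kappa(p-1)}D\pmod p,\qquad c_p\in\bZ.$$
So $D$ is $p$-closed over $A$.

If $\kappa>0$, taking linear parts gives $M^p\equiv0$ modulo $pA$ for all $p\in\Sigma$. The non-leading coefficients of the characteristic polynomial of $M$ are then nilpotent modulo $pA$, so they vanish by Lemma \ref{lem:kronecker} (1). This contradicts the choice of $M$. Hence $\kappa=0$.

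\step4 The linear part of $D$ now has the eigenvalue $1$. By Proposition \ref{prop:lin}, there is a $\Sigma$-analytic automorphism $\Psi$, tangent to the identity, which transforms $D$ into its linear part times a series with constant term $1$. Let $W=(W_1,\dots,W_m)$ be the last $m$ components of $\Psi^{-1}$. They are $\Sigma$-analytic, $\partial_wW(0)$ is the identity matrix, and
$$D(W)=u\,(M-N)W\quad\text{with } u(0)=1.$$
So $\omega:=W(t,\eta)\in tk[[t]]^m$ satisfies $\theta\omega=u(t,\eta)(M-N)\omega$. If $\omega$ had finite order $j\ge1$, then $N+j$ would be an eigenvalue of $M$, contrary to the choice of $N$. Thus $W(t,\eta)=0$, and $\eta$ is $\Sigma$-analytic by the implicit function theorem. Since $B$ lies in the image of $\mathrm{ev}$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:main} follows from Lemma \ref{lem:size} and the next result, applied with $\Sigma$ the set of all primes.

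\begin{thm}\label{thm:general}
Let $K$ be a countable field of characteristic zero, and let $X\subseteq\bA^n_K$ be an affine variety containing the origin. Let $\sF$ be a foliation on $X$ which is closed under $p$-th powers for $p\in\Sigma$, and let $\wh V$ be a formal leaf of $\sF$ through the origin. Then the ideal $\fq$ of $\wh V$ in the ring of formal power series on $\bA^n_K$ is generated by $\Sigma$-analytic series.
\end{thm}

\begin{proof}
Let $d:=\dim\wh V$, which we may assume positive. Choose linear coordinates $x=(x_1,\dots,x_d)$, $y=(y_1,\dots,y_{n-d})$ such that $\mathcal O:=K[[x,y]]/\fq$ is a finite extension of $K[[x]]$. The fraction field $E$ of $\mathcal O$ is a finite extension of that of $K[[x]]$. Let $e$ be its degree and $\Tr$ its trace. Since $K[[x]]$ is normal, $\Tr(\mathcal O)\subseteq K[[x]]$. The derivations $\partial/\partial x_i$ extend uniquely to commuting derivations $\partial_i$ of $E$.

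\step1 We construct a finitely generated ring $B\subset E$ containing the coordinates, stable under the $\partial_i$, and such that $\partial_i^pB\subseteq pB$ for all $p\in\Sigma$.

Let $B_0$ and $D_1,\dots,D_s$ be as in Section 2.2, with $B_0$ containing the coordinates. Each $D_i$ induces a continuous derivation of $\mathcal O$. The resulting derivation of $E$ is $\sum_jD_i(x_j)\partial_j$, since the two agree on $K[[x]]$. Because $\wh V$ is a formal leaf, some $d\times d$ minor $\Delta$ of the matrix $(D_i(x_j))$ is non-zero in $E$. Let $B$ be generated by $1/\Delta$ and the image of $B_0$. Then the $D_i$ preserve $B$, and they span the same $B$-module as the $\partial_j$.

Let $p\in\Sigma$. The derivations of $B/pB$ in this span form a Lie algebra, because the $\partial_j$ commute, and this Lie algebra contains each $D_i^p$. By Fact \ref{fact:hj}, it contains the $p$-th power of each of its elements. So $\partial_i^p=\sum_jb_j\partial_j$ on $B/pB$ for some $b_j$. Evaluating on $x_j$ gives $b_j=0$.

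\step2 We show that $\Tr(y^I)\in K\{x\}_\Sigma$ for every multi-index $I$.

Let $\xi$ and $k$ be as in Lemma \ref{lem:lines}. The homomorphism $K[[x]]\to k[[t]]$, $x\mapsto t\xi$, is injective. By Puiseux's theorem, it has $e$ extensions $\iota_1,\dots,\iota_e\colon E\to k((s))$, where $s$ is a suitable root of $t$. Let $\iota$ be one of them. Then
$$\frac d{dt}\,\iota(b)=\sum_i\xi_i\,\iota(\partial_ib)\quad\text{for all } b\in E,$$
because both sides are derivations and they agree on $K[[x]]$. So $B':=\iota(B)[\xi]$ is stable under $d/dt$. For $b\in B$ and $p\in\Sigma$, as the $\partial_i$ commute, we have
$$\Big(\frac d{dt}\Big)^p\iota(b)\equiv\sum_i\xi_i^p\,\iota(\partial_i^pb)\equiv0\pmod{pB'}.$$
By Lemma \ref{lem:adm} (2) and Proposition \ref{prop:ode}, $B'\subset k\{s\}_\Sigma[1/s]$. It follows that the power series
$$\Tr(y^I)(t\xi)=\sum_{l=1}^e\iota_l(y^I)\in k[[t]]$$
is $\Sigma$-analytic in $s$, and hence in $t$. Lemma \ref{lem:lines} proves the claim.

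\step3 We recover $\fq$ from these traces. Let $\chi_j\in K[[x]][y_j]$ be the characteristic polynomial of multiplication by $y_j$ on $E$. It belongs to $\fq$, and it is $\Sigma$-analytic by Step 2 and Newton's identities. Let $\mathcal I:=\{0,\dots,e-1\}^{n-d}$. By formal Weierstrass division, every element of $K[[x,y]]$ is congruent modulo the $\chi_j$ to a sum $\sum_{I\in\mathcal I}c_Iy^I$ with $c_I\in K[[x]]$.

In particular, the $y^I$ with $I\in\mathcal I$ span $E$ over the fraction field of $K[[x]]$. As the trace form is non-degenerate, such a sum lies in $\fq$ if and only if
$$\sum_{I\in\mathcal I}\Tr(y^{I+I'})\,c_I=0\quad\text{for all } I'\in\mathcal I.$$
This linear system has coefficients in $K\{x\}_\Sigma$. By Lemma \ref{lem:flat}, its solutions over $K[[x]]$ are generated by its solutions over $K\{x\}_\Sigma$. The corresponding sums, together with the $\chi_j$, generate $\fq$.
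\end{proof}

\begin{cor}\label{cor:general}
Let $\sF$ be a foliation on a quasi-projective variety over a field $K$, closed under $p$-th powers for $p\in\Sigma$.
\begin{enumerate}
\item If $K$ is a number field and $\sum_{p\notin\Sigma}(\log p)/p<+\infty$, then every smooth formal leaf of $\sF$ is $A$-analytic.
\item If $K=\bC$, then every formal leaf of $\sF$ is convergent.
\end{enumerate}
\end{cor}

\begin{proof}
Item (1) follows from Theorem \ref{thm:general} and Lemma \ref{lem:size}. For (2), embed an affine neighborhood of the point in $\bA^n$. Choose a countable field $K_0\subset\bC$ over which the variety, the foliation, the data of Section 2.2, and a set of generators of $\fq$ are defined. Since $\bC[[z]]$ is faithfully flat over $K_0[[z]]$, these generators span the prime ideal $\fq\cap K_0[[z]]$, which defines a formal leaf over $K_0$. Apply Theorem \ref{thm:general} to it.
\end{proof}

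\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $D$ be a local generator of $\sF$. Its components in \'etale coordinates centered at $P$ are algebraic power series. They are defined over $A:=R[1/N]$, where $R$ is the ring of integers of $K$ and $N$ is sufficiently divisible, and $D$ is $p$-closed over $A$ for every $p$. Let $c\ne0$ be an eigenvalue of the linear part $M$ of $D$. The theorem follows from Proposition \ref{prop:lin} over $K(c)$, once we know that $[K(c):K]\le2$. But all eigenvalues of $M$ lie in $c\,\bQ$, so $\operatorname{tr}(M^2)\in K$ is a positive rational multiple of $c^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Since $\wh V$ may be singular, we first produce a smooth germ. Replacing $X$ by an affine neighborhood of $P$ only removes a proper analytic subset from $\Omega$. So we may assume that $X\subseteq\bA^n_K$ is affine and $P=0$. Let $\fq$ be the ideal of $\wh V$.

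By Theorem \ref{thm:main} and the Jacobian criterion (\cite[Section 30]{matsumura}), we can split the coordinates as $(x,y)$, with $x=(x_1,\dots,x_d)$, and find $\Sigma$-analytic series $g_1,\dots,g_{n-d}\in\fq$ with $\Delta:=\det\partial_yg\notin\fq$. Let $\varphi\notin\fq$ be a polynomial vanishing on $Z$. Choose a prime ideal $\mathfrak r\supseteq\fq$ of dimension one which does not contain $\Delta\varphi$. The $g_i$ generate $\fq$ after localization at $\mathfrak r$. Normalizing $K[[x,y]]/\mathfrak r$ gives an arc $(\alpha(t),\beta(t))$ over a finite extension $K'$ of $K$, which we embed in $\bC$ over $K$.

Lemma \ref{lem:arc} provides a $\Sigma$-analytic $v(t,z)$. Its graph $\wh V'$ is a smooth germ of dimension $d+1$ in $\bA^{1+n}_{K'}$, and it is $A$-analytic by Lemma \ref{lem:size}. Consider the morphism
$$\pi\colon\bA^{1+n}\to\bA^{1+n},\qquad(t,z,v)\mapsto(t,\ \alpha^0+t^{2e+2}z,\ \beta^0+t^{e+1}v),$$
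which is an isomorphism over $\{t\ne0\}$. The kernel of the induced map from $K[[x,y]]$ to the ring of $\wh V'$ is a prime ideal which contains the $g_i$ and is contained in $\mathfrak r$. It therefore contains $\fq$ and does not contain $\varphi$.

Let $W'$ be a small connected representative of the complex germ defined by $\wh V'$. By the above, $\pi(W')\subseteq\bC\times W$. Moreover, the subset $W'_0\subset W'$ where $t\ne0$ and $\pi\notin\bC\times Z$ is the complement of a proper analytic subset. The map $\pi$ sends $W_0'$ injectively and holomorphically into the manifold $\bC^*\times\Omega$, which has the same dimension. So it is an open embedding. Glue $W'$ and $\bC^*\times\Omega$ along $W_0'$ to obtain $\mathscr M$. The inclusion of $W'$ and the map $\pi^{-1}$ on $\bC^*\times\Omega$ define an injective holomorphic map $\mathscr M\to\bC^{1+n}$. In particular, $\mathscr M$ is Hausdorff. It has the Liouville property, since $\bC^*\times\Omega$ is the complement of a nowhere dense analytic subset of $\mathscr M$.

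By Theorem \ref{thm:bost}, $W'$ lies in an algebraic variety of dimension $d+1$. By analytic continuation, so does the image of $\mathscr M$. Applying $\pi$, we see that the Zariski closure of $\Omega$ has dimension $d$. It contains $W\setminus Z$, and hence the germ of $W$, no component of which lies in $Z$. Thus $\wh V$ is algebraic.
\end{proof}

We end with the examples announced in the introduction.

\begin{exmp}\label{ex:sharp}
Let $\phi=\sum_{m\ge2}c_mx^m\in\bQ[[x]]$ converge $p$-adically. By \cite[Proposition 3.5]{bcl}, applied to $x+\phi$, the graph of $\phi$ satisfies $\log(1/S_p)=\sup_m(\log^+|c_m|_p)/(m-1)$. Consider
$$D=\Lambda x\partial_x+\Big(\sum_{m\ge2}a_mx^m-y\Big)\partial_y,\qquad\Lambda\ge1,\quad a_m\in\bZ.$$
It has the separatrix $y=\sum a_mx^m/(\Lambda m+1)$. As in the proof of Lemma \ref{lem:gain}, $D^p\equiv D$ modulo $p$ as soon as $p\mid a_m$ for all $m$ with $p\mid\Lambda m+1$.

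(a) Let $p\equiv1\pmod\Lambda$. Take $a_m=p$ for $m=(p^2-1)/\Lambda$, and all other $a_m$ equal to zero. This polynomial vector field is closed under $\ell$-th powers for every prime $\ell$. Its separatrix $y=x^m/p$ has $\log(1/S_p)>\Lambda(\log p)/p^2$. So the bound of Proposition \ref{prop:lin} (3) for $p\in\Sigma$ is optimal, in both $p$ and $\Lambda$, up to a factor $12$.

(b) Let $\Lambda=1$, and suppose that $2\in\Sigma$. Take
$$\sum a_mx^m=\sum_{p\in\Sigma}p\,x^{p^2-1}+\sum_{p\notin\Sigma}x^{p-1}.$$
Then $D$ satisfies the hypotheses of Proposition \ref{prop:lin}. We have $\log(1/S_p)=(\log p)/(p^2-2)$ for $p\in\Sigma$, and $\log(1/S_p)=(\log p)/(p-2)$ for $p\notin\Sigma$. So both orders of magnitude are attained at all primes at once. This separatrix is $A$-analytic exactly when the series in Corollary \ref{cor:general} (1) converges.

The foliation in (a) depends on $p$, and the one in (b) is not algebraic. For a fixed foliation as in Theorem \ref{thm:main}, the conjecture of \cite{esbt} and Eisenstein's theorem predict that $S_\fp=1$ for almost all $\fp$. We do not prove this.
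\end{exmp}

\begin{exmp}\label{ex:hyp}
Let $\phi(z):=\sum_{j\ge1}j!\,z^j$, which diverges over $\bC$. The formal surface $w=\phi(z)$ in $\bA^3$ is invariant under $\partial_x$, but its dimension exceeds the rank. The formal curve $x=y=w-\phi(z)=0$ in $\bA^4$ is invariant under $x\partial_x-y\partial_y$, but it lies in the singular locus. Both foliations are closed under $p$-th powers for all $p$.
\end{exmp}

\end{document}
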